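\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ext}{\mathrm{Ext}^1_{\mathrm{MHS}_\R^+}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[On higher regulators of Siegel threefolds]{On higher regulators of Siegel threefolds: a short proof of the special value formula}
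\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lemma's formula relating regulators of Eisenstein classes on the Siegel threefold to a non-critical value of the degree four $L$-function. The regulator is reduced to a single torus period, whose archimedean factor is determined by two recurrence relations. We remove the parity assumptions and correct some normalizations in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Up to a rational factor, the leading term at zero of a Dedekind zeta function is a determinant of logarithms of units. Beilinson \cite{Be1} conjectured a similar description of non-critical values of motivic $L$-functions, in terms of motivic cohomology and higher regulators. For the degree four $L$-function of $\GSp(4)$, a formula of this kind is the main theorem of Lemma's article \cite{Le2}. Our purpose is to give a simpler proof.

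Let $G=\GSp(4)$, with multiplier $\nu$, and let $G'=\GL_2\times_{\mathbb{G}_m}\GL_2\subset G$. For a small enough level $L$, this inclusion induces a closed embedding $\iota:S'_L\to S_L$ of a surface into the Siegel threefold. Fix integers $k>k'\geq 2$ and put $p=k-1$, $q=k'-1$. Let $W$ be the irreducible representation of $G$ with highest weight $(k,k')$ and central character $z^{k+k'+4}$. Its restriction to $G'$ contains $\mathcal{V}(1)$ once, where $\mathcal{V}=(\Sym^pV_2\boxtimes\Sym^qV_2)(2)$ and $V_2$ is the standard representation of $\GL_2$. The product of two of Beilinson's Eisenstein symbols, the Gysin morphism and the regulator give a map
$$
Eis_{\mathcal H}^{p,q,W}:\mathcal{B}_p\otimes\mathcal{B}_q\longrightarrow H^2_{\mathcal M}(S'_L,\mathcal V)\longrightarrow H^4_{\mathcal M}(S_L,W)\longrightarrow H^4_{\mathcal H}(S_L/\R,W),
$$
defined on the vectors of level $L$. The spaces $\mathcal B_n$ are recalled in section \ref{s-eis}.

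Let $\pi=\pi_\infty\otimes\pi_f$ be a cuspidal representation of $G$ whose central character has infinity type $-k-k'-4$, with $\pi_\infty$ a discrete series of Harish-Chandra parameter $(k+2,k'+1)$. Assume that $\pi$ is \emph{stable at infinity}: $\pi_f$ occurs with multiplicity one together with each member of the archimedean $L$-packet. Then $\pi_f$ cuts out of $H^3_!(S,W)$ a system $M=(M_B,M_{dR})$ of Betti and de Rham realizations, of rank four over a number field $E(\pi_f)$.

We fix an arbitrary embedding of $E(\pi_f)$ into $\Qb\subset\C$ and extend scalars along it. The group $\Ext(\R(0),M_{B,\R})$ then becomes a complex line $\mathcal E$. It contains Deligne's $\Qb$-structure $\mathcal D(\pi_f,W)$. It also contains the regulator space $\mathcal K(\pi_f,W)$, which is the smallest $\Qb$-subspace $\mathcal K$ such that the $\pi_f$-components of all values of $Eis_{\mathcal H}^{p,q,W}$, at all levels, lie in $\mathcal K\otimes_{\Qb}\pi_f$. Let $c^\pm$ denote Deligne's periods \cite{De}, and $a(\pi,\nu_1,\nu_2)$ Harris' occult period \cite{Ha} (Def.~\ref{occult}). Call $\pi_f$ \emph{generic} if its product with the non-holomorphic member of the archimedean packet is globally generic.

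\begin{thm}\label{main}
Let $\nu_1^0,\nu_2^0$ be finite order Hecke characters of signs $(-1)^{k-1}$, $(-1)^{k'-1}$. Put $\nu_1=|\ |^{1-k'}\nu_1^0$ and $\nu_2=|\ |^{1-k}\nu_2^0$, and suppose that $\nu_1\nu_2$ is the central character of the normalized contragredient $\widetilde\pi=\check\pi|\nu|^{-k-k'-1}$. Let $V$ consist of $\infty$ and the primes where $\pi$, $\nu_1$ or $\nu_2$ ramifies. Then
$$
\mathcal K(\pi_f,W)=\pi^{-2}\,a(\pi,\nu_1,\nu_2)\,c^-(M(1))\,L_V(k+k'-1/2,\widetilde\pi)\,\mathcal D(\pi_f,W).
$$
The $L$-value is non-zero, and $a(\pi,\nu_1,\nu_2)\neq0$ if and only if $\pi_f$ is generic.
\end{thm}

This is \cite[Thm.~1.2]{Le2} without the conditions $k+1\equiv k'\equiv0\pmod 2$, $k\neq3$, $k'\neq2$. It is an identity of $\Qb$-spaces because the occult period is only defined modulo $\Qb^\times$. The statement printed in \cite{Le2} needs three corrections, and it is the corrected statement that we prove.
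\begin{itemize}
\item It has $\check\pi$ in place of $\widetilde\pi$. A Bessel model for $(\nu_1,\nu_2)$ requires the central character $\nu_1\nu_2$ (\cite[Def.~5.4]{Le2}), which forces our twist. In the unitary normalization, our $L$-value is taken at $(k+k'+1)/2$, the point prescribed by Beilinson's conjecture.
\item It has $c^-(M)$ in place of $c^-(M(1))$. Rem.~\ref{sign} shows that the Tate twist cannot be omitted.
\item It presupposes that a Bessel model exists. But the generic member of a global packet may differ from $\pi$ at a finite place. If $\pi_f$ is not generic, there is no such model and both sides vanish.
\end{itemize}

The original proof uses a vanishing theorem on the boundary \cite{Le1}. It expands the regulator into a sum of integrals with explicit Clebsch--Gordan coefficients and matches them with those of Piatetski-Shapiro \cite{PS}. It then applies the explicit formulas for Bessel functions of \cite{BFF} and \cite{Mo2}. A gap in its treatment of currents was filled by Burgos Gil, Cauchi, Lemma and Rodrigues Jacinto \cite{BCLR}. We keep the general plan, which goes back to Beilinson \cite{Be2} and Kings \cite{Ki}, and shorten it in four ways.
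\begin{itemize}
\item The Deligne class on $S'_L$ is determined by its de Rham class, and Stokes' formula leaves one integral. No boundary vanishing is needed.
\item The coefficient of this integral is non-zero because a product of non-zero polynomials is non-zero. We never compute it.
\item The Eisenstein data fill whole induced representations, so that the regulators span the same space as the values of one torus period. No Schwartz functions appear.
\item The archimedean factor follows from two recurrences, and the unramified factor from a count of cosets. No formula for Bessel functions is quoted.
\end{itemize}

Several of the tools are borrowed. The use of Stokes' formula is Beilinson's. The unfolding is that of \cite{PS}, and the coset count is Andrianov's method \cite{An}. Zeta integrals are treated through induced representations and Hecke operators in \cite{LSZ, Lo}. The gamma quotient of Prop.~\ref{arch} is Moriyama's \cite{Mo2}, who also starts from Schmid's equations; we only give a short derivation of it. The link between split Bessel periods and critical values is exploited in \cite{LPSZ}.

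Besides standard facts on automorphic forms and Hodge theory, we quote Beilinson's theorem on the Eisenstein symbol, the general description of Deligne cohomology in \cite{BCLR}, and the uniqueness of $\ell$-adic Bessel models. The argument of \cite{Le2} treats one pair $(\nu_1,\nu_2)$, whereas all pairs contribute to $\mathcal K(\pi_f,W)$. To compare them we quote, in section \ref{s-periods} only, Novodvorsky's integral and known results on critical values.

Section \ref{s-not} fixes notation and section \ref{s-mot} constructs a harmonic form. In section \ref{s-reg} we pair this form with the regulator and obtain a torus period, which is evaluated in section \ref{s-int}. Section \ref{s-periods} deals with the periods, and section \ref{s-main} concludes.

\section{Notations and conventions}\label{s-not}

2.1. We write $x\sim y$ if $x\in\Qb^\times y$, and $[H]=H(\Q)\backslash H(\A)$. The letter $\ell$ denotes a prime, and $\psi$ is the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{2\pi ix}$.

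2.2. The symplectic form is $\sm{0}{I_2}{-I_2}{0}$. The two factors of $G'$ act on the coordinates $1,3$ and $2,4$. Let $T$ be the torus of matrices $\diag(a_1,a_2,d_1,d_2)$ in $G$, and $A_G=\R_{>0}$ the connected centre of $G(\R)$. Let $U$ be the group of matrices $u(C)=\sm{I_2}{C}{0}{I_2}$ with $C$ symmetric, and put $N=U\cap G'$, $B'=TN$. We have $T=D\times m(\mathbb G_m)$, where
$$
D=\{\diag(d_2,d_1,d_1,d_2)\},\qquad m(x)=\diag(x,x,1,1).
$$
For $y_1,y_2>0$, put $t(y_1,y_2)=\diag(y_1^{1/2},y_2^{1/2},y_1^{-1/2},y_2^{-1/2})$.

2.3. Groups of integral points, compact real groups, $[N]$ and $[U]$ have volume one, and $\R^\times$ has the measure $dy/|y|$. The measure on $G'(\A)$ is given by the Iwasawa decomposition.

2.4. Our Hodge-theoretic conventions are those of \cite{Le2}. Thus $E(n)=E\otimes\nu^n$, and at a point $z$ of the upper half plane $\mathfrak H$, the line $F^0$ of $V_2=\Q X\oplus\Q Y$ is spanned by $zX+Y$. We trivialize Tate twists by their rational Betti bases, so that traces and Gysin maps involve no power of $2\pi i$. The \emph{lift} of an $E$-valued form $\alpha$ is the function $g\mapsto g_\infty^{-1}\cdot(g_\infty^*\alpha)(o,g_f)$ on the adelic group, where $o$ is the base point $i$ or $iI_2$. Up to a factor in $\Qb^\times$, the trace of a $\C(2)$-valued $4$-form on $S'_L$ is the integral of its lift, evaluated on an algebraic basis, against $|\nu(g)|^2dg$ over $A_G\backslash[G']$.

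\section{Motives for $\GSp(4)$}\label{s-mot}

All the objects in Thm.~\ref{main} depend only on $\pi_f$. By stability, we may assume that $\pi_\infty$ is the non-holomorphic member of its packet. We shall work with
$$
\pi'=\check\pi|\nu|^{-3}=\widetilde\pi|\nu|^{p+q},\qquad\text{for which}\qquad L_V(3/2,\pi')=L_V(k+k'-1/2,\widetilde\pi).
$$

\subsection{The minimal $K$-type}

Identify $\mathrm U(2)$ with a maximal compact subgroup $K$ of $\mathrm{Sp}_4(\R)$ by $A+iB\mapsto\sm{A}{B}{-B}{A}$, and let $\kappa:\mathfrak{gl}_2(\C)\to\mathfrak k_\C$ be the induced isomorphism. Weights refer to the diagonal torus of $\mathrm U(2)$. We realize the representation $\tau_{(a,b)}$ of highest weight $(a,b)$ on forms of degree $a-b$ in $x_1,x_2$. Put $C_1=\sm1000$, $C_2=\sm0001$, $C_0=\sm0110$, and for $n=0,1,2$ put
\begin{equation}\label{iwa}
H_n=\sm{C_n}{0}{0}{-C_n},\qquad N_n=\sm{0}{C_n}{0}{0},\qquad P_n^\pm=\tfrac12H_n\pm iN_n\pm\tfrac12\kappa(C_n).
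\end{equation}
The $P_n^+$ span the holomorphic tangent space $\mathfrak p^+=\tau_{(2,0)}$, and the $P_n^-$ span $\mathfrak p^-=\tau_{(0,-2)}$. As binary forms,
$$
(P_1^+,P_0^+,P_2^+)=(x_1^2,\,2x_1x_2,\,x_2^2),\qquad(P_1^-,P_0^-,P_2^-)=(x_2^2,\,-2x_1x_2,\,x_1^2).
$$

The restriction of $\pi'_\infty$ to $\mathrm{Sp}_4(\R)$ has two summands. Let $\sigma$ be the $(\mathfrak{sp}_4,K)$-module of the one with Harish-Chandra parameter $(k'+1,-k-2)$. Its minimal $K$-type is $\tau=\tau_{(k'+1,-k-3)}$. With $r=k+k'+4$, the vectors $e_j=x_1^jx_2^{r-j}$, $0\le j\le r$, form a basis of $\tau$, and $e_j$ has weight $(j-k-3,\,k'+1-j)$.

\begin{lem}\label{schmid}
For $0<j<r$, we have in $\sigma$
\begin{align*}
P_1^+e_{j-1}&=P_2^+e_{j+1},\\
2iN_0e_j&=(P_1^++P_2^--j)\,e_{j-1}+(P_2^++P_1^--r+j)\,e_{j+1}.
\end{align*}
Moreover $\tau$ generates $\sigma$ under the Lie algebra $\mathfrak s$ spanned by $H_1,H_2,N_0,N_1,N_2$.
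\end{lem}

\begin{proof}
The roots $(1,1)$, $(0,2)$, $(-2,0)$ are negative on the Harish-Chandra parameter. Hence adding one of them to the highest weight of $\tau$ does not give a $K$-type of $\sigma$ (\cite[Thm.~9.20]{Kn}). The action $\mathfrak p^+\otimes\tau\to\sigma$ therefore factors through the multiplication of binary forms. Likewise $\mathfrak p^-\otimes\tau\to\sigma$ kills the smallest summand, which consists of the multiples of $(x_1\otimes x_2-x_2\otimes x_1)^2$. Thus
\begin{equation}\label{raw}
P_0^+e_j=2P_1^+e_{j-1},\quad P_0^+e_j=2P_2^+e_{j+1},\quad P_0^-e_j=-P_2^-e_{j-1}-P_1^-e_{j+1},
\end{equation}
whenever the indices make sense. The two relations follow, since $2iN_0=P_0^+-P_0^--\kappa(C_0)$ and $\kappa(C_0)e_j=je_{j-1}+(r-j)e_{j+1}$.

By \eqref{iwa}, $\mathfrak{sp}_{4,\C}=\mathfrak s_\C+\mathfrak k_\C+\C P_0^+$ and $P_1^+,P_2^+\in\mathfrak s_\C+\mathfrak k_\C$. So \eqref{raw} gives $\mathfrak{sp}_{4,\C}\tau\subset\mathfrak s_\C\tau+\tau$. Induction on the degree in the enveloping algebra proves the last assertion.
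\end{proof}

\subsection{Cohomology of Siegel threefolds}

We use the following standard facts (\cite[Prop.~1]{MT}, \cite[1.4]{Ha}, \cite[Thm.~5.4]{HZ}). Interior and cuspidal cohomology coincide, and the Hodge decomposition is the one given by harmonic forms. The Hodge types of $M$ are
$$
(1,-k-k'-2),\quad(-k',-k-1),\quad(-k-1,-k'),\quad(-k-k'-2,1).
$$
The Poincar\'e dual of $M\otimes\pi_f$ is the $\pi'_f$-isotypical part of $H^3_!(S,W^\vee(3))$.

For $v\in\pi'_f$, let $\Psi_{j,v}\in\pi'$ be the cusp form $e_j\otimes v$. The line of extremal weight $(-k,k')$ in $W_\C$ generates the unique copy of $\tau_{(k',-k)}$. Projecting onto this copy and multiplying binary forms, we obtain a $K$-map defined over $\Qb$,
$$
\mathfrak p^+\otimes\textstyle\bigwedge^2\mathfrak p^-\otimes W_\C\longrightarrow\tau_{(2,0)}\otimes\tau_{(-1,-3)}\otimes\tau_{(k',-k)}\longrightarrow\tau .
$$
Its composite with $e_j\mapsto\Psi_{j,v}$ is the lift of a $W^\vee(3)$-valued $(1,2)$-form $\Omega_v$. This form is closed and harmonic by \cite[II.3.1]{BW}. Its coefficients have Hodge type $(q,p)$, so its total type is $(k',k+1)$. Thus $v\mapsto[\Omega_v]$ identifies $\pi'_f$ with the part of type $(k',k+1)$ of the dual of $M\otimes\pi_f$.

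As in \cite[Def.~6.3]{Le2}, we call $v$ \emph{arithmetic} if the image of $[\Omega_v]$ in $\mathrm{Gr}_F^{k'}H^3_{dR,!}(S,W^\vee(3))$ is defined over $\Qb$. The arithmetic vectors form a $\Qb$-structure of $\pi'_f$.

Put $X_\pm=\pm iX+Y$, a vector of weight $\mp1$, and let $w_n=X_+^p\otimes X_+^nX_-^{q-n}\in\mathcal V(1)_\C\subset W_\C$ for $0\le n\le q$.

\begin{lem}\label{coeff}
The value of the lift of $\Omega_v$ on $(P_2^+\wedge P_1^-\wedge P_2^-)\otimes w_n$ is zero for $n>0$. For $n=0$ it is $c\,\Psi_{2,v}$, for a constant $c\in\Qb^\times$.
\end{lem}

\begin{proof}
The weights $(m_1,m_2)$ of $\tau_{(k',-k)}$ satisfy $m_1+m_2=q-p$, while $w_n$ has weight $(-p,q-2n)$. This settles the case $n>0$. For $n=0$, the total weight is that of $e_2$. A product of non-zero binary forms is non-zero, so it suffices to show that $w_0$ has a non-zero projection to $\tau_{(k',-k)}$.

The roots $(-2,0)$, $(0,2)$, $(-1,1)$ are those of the nilradical of the parabolic subalgebra defined by $m_2-m_1$. The invariants of this nilradical in $W_\C$ are the vectors on which $m_2-m_1$ takes its maximum $k+k'$. On $w_0$ it equals $k+k'-2$, and $w_0$ is killed by $P_1^-$ and $P_2^+$. So the root vector of weight $(-1,1)$, which lies in $\mathfrak k_\C$, sends $w_0$ to a non-zero vector of weight $(-k,k')$. That vector belongs to $\tau_{(k',-k)}$, as required.
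\end{proof}

\section{Computation of the regulator}\label{s-reg}

\subsection{The Eisenstein classes}\label{s-eis}

Let $n\geq1$. We write Beilinson's space $\mathcal B_n$ as the space of locally constant functions $\phi:\GL_2(\A_f)\to\Q$ such that
$$
\phi\left(\sm ab0dg\right)=d^{n+2}\phi(g)\qquad(a\in\A_f^\times,\ b\in\A_f,\ d\in\Q^\times).
$$
The functions used in \cite{Le2} are the $|\det|^{n+1}\phi$. Under left translation by $\diag(1,\widehat\Z^\times)$, the space $\mathcal B_n\otimes\Qb$ splits as $\bigoplus_\chi I_n(\chi)$. Here $\chi$ runs over the finite order Hecke characters of sign $(-1)^n$, and $I_n(\chi)$ consists of all locally constant $\Qb$-valued functions with
\begin{equation}\label{ind}
\phi\left(\sm ab0dg\right)=|d|^{-n-2}\chi(d)^{-1}\phi(g)\qquad(a,d\in\A_f^\times,\ b\in\A_f).
\end{equation}

Consider the $\Sym^nV_2(1)$-valued forms $\theta=(zX+Y)^ndz$ and $\vartheta=\int_{\bar z}^z(tX+Y)^ndt$ on $\mathfrak H$. Let $g\in\GL_2(\R)^+$ act by $\alpha|g=g^{-1}\cdot g^*\alpha$. Then $\sm ab0d$ multiplies both forms by $d^{-n-2}$. For $\phi\in\mathcal B_n$, we can therefore form the sums over $\gamma\in B_2(\Q)^+\backslash\GL_2(\Q)^+$, with $B_2$ the upper triangular Borel subgroup,
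$$
\omega_\phi=\sum_\gamma\phi(\gamma g_f)\,\theta|\gamma,\qquad u_\phi=\sum_\gamma\phi(\gamma g_f)\,\vartheta|\gamma .
$$
These Eisenstein series converge absolutely, and they satisfy
$$
\omega_\phi\in F^0,\qquad\bar u_\phi=-u_\phi,\qquad du_\phi=\omega_\phi-\bar\omega_\phi .
$$

\begin{thm}[{\cite[\S3]{Be2}, \cite[6.3]{Ki}}]\label{beil}
Up to a normalizing factor in $\Q^\times$, the de Rham realization of the Eisenstein symbol of $\phi$ is the class of $\omega_\phi$.
\end{thm}

A \emph{tempered current} is a continuous linear form on rapidly decreasing differential forms. A form whose lift consists of automorphic forms is slowly increasing, and so defines such a current. If the lift consists of cusp forms, the form is rapidly decreasing.

\begin{thm}[{\cite[\S2]{BCLR}}]\label{currents}
Let $\mathcal S$ be $S_L$ or $S'_L$, with an algebraic coefficient system $E$. The real Deligne--Beilinson cohomology $H^n_{\mathcal D}(\mathcal S_\C,E)$ is the space of pairs $(\alpha,\Theta)$ of $E$-valued tempered currents of degrees $n$ and $n-1$, with $\alpha\in F^0$ closed, $\Theta$ real and $d\Theta=\im\alpha$, modulo the pairs $(d\alpha',\,d\Theta'+\im\alpha')$ with $\alpha'\in F^0$ and $\Theta'$ real. The de Rham class of $(\alpha,\Theta)$ is $[\alpha]$. The image of $c\in H^{n-1}(\mathcal S,E_\C)$ is $\pm(0,\im c)$. The Gysin morphism is the push-forward of currents.
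\end{thm}

The theorem is stated in \cite{BCLR} for constant coefficients on an arbitrary smooth quasi-projective variety. Coefficients are introduced in the usual way, by applying it to powers of the universal abelian scheme (see \cite[\S7]{Shi}). There an $E$-valued form becomes a form invariant under translation along the fibres.

\begin{lem}\label{class}
Let $\phi\in\mathcal B_p$ and $\phi'\in\mathcal B_q$. Let $\omega,u$ and $\omega',u'$ be the pull-backs to $S'_L$ of $\omega_\phi,u_\phi$ and $\omega_{\phi'},u_{\phi'}$ by the two projections. Up to $\Q^\times$, the product of the two Eisenstein symbols is represented in $H^2_{\mathcal D}(S'_{L,\C},\mathcal V)$ by $(\omega\wedge\omega',\Theta)$, where
$$
4i\,\Theta=u(\omega'+\bar\omega')-(\omega+\bar\omega)u'=d(uu')+2u\bar\omega'-2\omega u'.
$$
\end{lem}

\begin{proof}
The first expression shows that $\Theta$ is real and that $d\Theta=\im(\omega\wedge\omega')$. By Thm.~\ref{beil}, the pair has the right de Rham class. Two Deligne classes with the same de Rham class differ by the image of an element of $H^1(S'_L,\mathcal V_\C)$. This group vanishes by the K\"unneth formula on a finite cover, because $\Sym^pV_2$ and $\Sym^qV_2$ have no global sections.
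\end{proof}

\subsection{Duality}

Let $v\in\pi'_f$ be fixed by $L$. The form $\Omega_v$ is closed, rapidly decreasing and of type $(k',k+1)$, with $k'>0$ and $k+1>0$. It is therefore killed by exact currents and by currents in $F^0+\overline{F^0}$. So if $\eta\in H^4_{\mathcal H}(S_L/\R,W)$ has image $(\alpha,\Theta)$ in Deligne cohomology, the number $\langle\eta,\Omega_v\rangle=\Theta(\Omega_v)$ is well defined.

We describe this pairing on the subgroup $\Ext(\R(0),H_\R)$, where $H=H^3_!(S_L,W)$. This subgroup is the quotient of $\{c\in H_\C:\bar c=F_\infty c\}$ by $F^0H_{dR,\R}+H_\R^+$ (\cite[\S2]{Ne}). In particular
$$
\mathcal E=M_\C/(F^0M_\C+M_{B,\C}^+).
$$
For such a vector $c$ we have $\im c=(c-F_\infty c)/2i$. After complexification, the pairing with $\Omega_v$ is thus the Poincar\'e pairing of $\pm(c-F_\infty c)/2i$ with $[\Omega_v]$. It only depends on the $\pi_f$-component of $c$.

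Choose a basis $b_1,\dots,b_4$ of $M_{dR}$ with $b_1\in F^0$ and $b_2\in F^{-k'}$. For $x\in\pi_f$, the class $F_\infty b_2\otimes x$ is orthogonal to $[\Omega_v]$ by its Hodge types. Hence $(x,v)\mapsto\langle b_2\otimes x,\Omega_v\rangle$ is an algebraic multiple of the de Rham duality between $\mathrm{Gr}_F^{-k'}$ and $\mathrm{Gr}_F^{k'}$. It is a perfect pairing on $L$-invariants, defined over $\Qb$.

So the $\pi_f$-component of $\eta$ is the unique $b_2\otimes x\in\mathcal E\otimes\pi_f^L$ having the same pairings with the $\Omega_v$ as $\eta$. This description makes sense on all of $H^4_{\mathcal H}(S_L/\R,W)$, and we adopt it as the definition there. It agrees with the usual projection on the subgroup above, which is the case considered in \cite{Le2}. This is why \cite{Le1} is not needed. We have obtained the following.

\begin{lem}\label{dual}
Let $\mathcal R\subset\C$ be the $\Qb$-span of the numbers $\langle Eis_{\mathcal H}^{p,q,W}(\phi\otimes\phi'),\Omega_v\rangle$, for all levels, all $\phi,\phi'$ and all arithmetic $v$. Then $\mathcal K(\pi_f,W)=\mathcal R\,b_2$.\qed
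\end{lem}

\subsection{From the regulator to a torus period}

Let $\chi=(\chi_1,\chi_2)$ be a pair of finite order Hecke characters of signs $(-1)^p$, $(-1)^q$. Put $\xi_1=|\ |^p\chi_1$ and $\xi_2=|\ |^q\chi_2$. For $t=\diag(a_1,a_2,d_1,d_2)$ put $\xi(t)=\xi_1(d_1)\xi_2(d_2)$, and define
$$
J_\chi(v)=\int_{A_G\backslash[T]}\int_{[N]}\Psi_{2,v}(nt)\,\xi(t)^{-1}\,dn\,dt .
$$
This vanishes unless $\xi_1\xi_2$ is the central character of $\pi'$. When it is, we call $\chi$ \emph{admissible}. The admissible pairs are exactly the pairs $(\nu_1^0,\nu_2^0)$ of Thm.~\ref{main}.

\begin{pro}\label{torus}
The space $\mathcal R$ is spanned by the $J_\chi(v)$, for $\chi$ admissible and $v$ arithmetic.
\end{pro}

\begin{proof}
By Thm.~\ref{currents} and Lem.~\ref{class}, we have to integrate $\Theta\wedge\iota^*\Omega_v$ over $S'_L$. The term $d(uu')$ contributes zero by Stokes' formula. So does $u\bar\omega'$, because a surface carries no $(1,3)$-form. There remains $\int\omega u'\wedge\iota^*\Omega_v$. This is bilinear in $(\phi,\phi')$, so we may extend scalars and take $\phi\in I_p(\chi_1)$, $\phi'\in I_q(\chi_2)$.

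Let $f_{\phi,m}$ be the extension of $\phi$ to $\GL_2(\A)$ which has weight $m$ and satisfies \eqref{ind} for adelic $a,b,d$. Let $E_{\phi,m}$ be its sum over $B_2(\Q)\backslash\GL_2(\Q)$. At $z=i$, for $n=p$ and $n=q$ respectively, we have
$$
\theta(P_1^+)=2iX_+^p,\qquad\vartheta=2i\int_0^1(tX_++(1-t)X_-)^q\,dt .
$$
So the lift of $\omega$ has the value $2iE_{\phi,p+2}X_+^p$ on $P_1^+$, and vanishes on $P_2^+,P_1^-,P_2^-$. The coefficient of $X_-^q$ in the lift of $u'$ is $\frac{2i}{q+1}E_{\phi',-q}$. By Lem.~\ref{coeff} and 2.4,
$$
\int\omega u'\wedge\iota^*\Omega_v\sim\int_{A_G\backslash[G']}\Psi_{2,v}(g)\,E_{\phi,p+2}(g_1)\,E_{\phi',-q}(g_2)\,|\nu(g)|^2\,dg .
$$
We unfold both series, which is allowed since they converge absolutely and $\Psi_{2,v}$ decreases rapidly. The integrand is right invariant under $\mathrm{SO}(2)^2$, and the modulus character of $B'$ is $|\nu|^2|d_1d_2|^{-2}$. The Iwasawa decomposition turns the integral into
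$$
\int_{G'(\widehat\Z)}\phi(g_1)\phi'(g_2)\,J_\chi(gv)\,dg .
$$
This is a finite $\Qb$-linear combination of values of $J_\chi$ at arithmetic vectors.

Conversely, fix $v$. Let $\phi$ and $\phi'$ be equal to $1$ on a small principal congruence subgroup $K'$ and supported on $B_2(\A_f)K'$. The last integrand is left invariant under $B'(\widehat\Z)$, so it equals $J_\chi(v)$ on its support. Hence $J_\chi(v)\in\mathcal R$.
\end{proof}

\section{Computation of the integral}\label{s-int}

Fix an admissible pair $\chi=(\nu_1^0,\nu_2^0)$. For $\Psi\in\pi'$, put
$$
F_\Psi(g)=\int_{[U]}\Psi(u(C)g)\,\psi(-C_{12})\,dC,\qquad B_\Psi(g)=\int_{A_G\backslash[D]}F_\Psi(\delta g)\,\xi(\delta)^{-1}\,d\delta .
$$
On $D$ we have $\xi=\nu_1(d_1)\nu_2(d_2)|\nu|^{p+q}$. So the $B_\Psi|\nu|^{-p-q}$ are the split Bessel functions of $\widetilde\pi$ for $(\nu_1,\nu_2)$.

\subsection{Fourier expansion}

\begin{lem}\label{fourier}
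For $\re s\geq0$, the integrals of $B_\Psi(m(x))|x|^s$ over $\A^\times$ and over $\R_{>0}$ converge absolutely. Moreover $J_\chi(v)=\int_{\A^\times}B_{\Psi_{2,v}}(m(x))\,d^\times x$.
\end{lem}

\begin{proof}
The function $f(c)=\int_{[N]}\Psi(n\,u(cC_0)g)\,dn$ on $\Q\backslash\A$ has mean zero, by cuspidality. Its other Fourier coefficients are the $F_\Psi(m(x)g)$ for $x\in\Q^\times$. As $T=D\times m(\mathbb G_m)$, the formula follows once absolute convergence is known.

It is enough to consider $g=t(y_1,y_2)g_f$ with $g_f\in T(\widehat\Z)$, so that $f$ is a function on a fixed circle. For $u\in U(\R)$, the lattice $\Z^4u\,t(y_1,y_2)$ contains vectors of lengths $y_1^{-1/2}$ and $y_2^{-1/2}$. The rapid decay of $\Psi$ and $N_0\Psi$ therefore gives, for every $n$,
$$
|f|\ll(1+y_1+y_2)^{-n},\qquad|f'|\ll(y_1y_2)^{-1/2}(1+y_1+y_2)^{-n}.
$$
Carlson's inequality $\sum_{x\ne0}|\hat f(x)|\ll\|f\|_2^{1/2}\|f'\|_2^{1/2}$ then yields
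$$
\sum_{x\in\Q^\times}|F_\Psi(m(x)g)|\ll(y_1y_2)^{-1/4}(1+y_1+y_2)^{-n}.
$$
Since $p,q\geq1$, this is integrable against $y_1^{(p+\re s)/2}y_2^{(q+\re s)/2}d^\times y_1d^\times y_2$, which is what was needed.
\end{proof}

\subsection{The archimedean place}

Put $\Lambda(s,\Psi)=\int_0^\infty B_\Psi(m(y))\,y^s\,d^\times y$ and
$$
\gamma_j(s)=(4\pi)^{-s}\,\frac{\Gamma(s+k+1)\,\Gamma(s+k+k'+2)}{\Gamma\left(\frac{s+2k+4-j}2\right)\Gamma\left(\frac{s+j}2\right)} .
$$

\begin{pro}\label{arch}
There is a linear form $\beta$ on $\pi'_f$ such that
$$
\Lambda(s,\Psi_{j,v})=\pi^{k+k'+2}\,\gamma_j(s)\,\beta(v)\qquad(0\le j\le r,\ \re s\geq0).
$$
If $\beta=0$, then $B_\Psi=0$ for every $\Psi\in\pi'$.
\end{pro}

\begin{proof}
The equivariance of $B_\Psi$ under $D$ and $U$ gives
\begin{gather*}
\Lambda(s,N_1\Psi)=\Lambda(s,N_2\Psi)=0,\qquad\Lambda(s,N_0\Psi)=2\pi i\,\Lambda(s+1,\Psi),\\
\Lambda(s,t(y_1,y_2)\Psi)=y_1^{-(p+s)/2}y_2^{-(q+s)/2}\Lambda(s,\Psi).
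\end{gather*}
So applying $H_1$ or $H_2$ to $\Psi$ multiplies $\Lambda(s,\Psi)$ by $-(p+s)$ or $-(q+s)$. Write $\Lambda_j(s)=\Lambda(s,\Psi_{j,v})$. By \eqref{iwa}, applying $P_1^+,P_1^-,P_2^+,P_2^-$ to $\Psi_{j,v}$ multiplies $\Lambda_j(s)$ by $-\frac12$ times
$$
s+2k+2-j,\qquad s+j-4,\qquad s+j-2,\qquad s+2k'-j
$$
respectively. For $0<j<r$, Lem.~\ref{schmid} becomes
\begin{align*}
(s+2k+3-j)\,\Lambda_{j-1}(s)&=(s+j-1)\,\Lambda_{j+1}(s),\\
4\pi\,\Lambda_j(s+1)&=(s+k+k'+2)\bigl(\Lambda_{j-1}(s)+\Lambda_{j+1}(s)\bigr).
\end{align*}
The $\gamma_j$ satisfy the same relations, by $\Gamma(z+1)=z\Gamma(z)$. Hence the quotients $\Phi_j=\Lambda_j/\gamma_j$, which are holomorphic for $\re s>0$, satisfy
$$
\Phi_{j-1}(s)=\Phi_{j+1}(s)=\Phi_j(s+1).
$$
They have period $2$, so they are Laurent series in $e^{\pi is}$. On a vertical strip $\Lambda_j$ is bounded, and Stirling's formula gives $\Phi_j(s)=O(|s|^ne^{\pi|\im s|/2})$ for some $n$. This is $o(e^{\pi|\im s|})$, so only the constant terms survive. The $\Phi_j$ are thus all equal to one constant, which we call $\pi^{k+k'+2}\beta(v)$. The formula extends to $\re s=0$ by continuity.

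Suppose that $\beta=0$. By Mellin inversion, the $B_{\Psi_{j,v}}$ vanish on $m(\R_{>0})$, hence on the connected group with Lie algebra $\mathfrak s$. By Lem.~\ref{schmid}, the functional $\Psi\mapsto B_\Psi(1)$ vanishes on $\sigma\otimes\pi'_f$. The element $\diag(-1,1,1,-1)$ of $D(\R)$ exchanges the two summands of $\pi'_\infty$. So the functional vanishes on all $K$-finite vectors, and by continuity on all smooth vectors.
\end{proof}

We have $m(-1)=\diag(-1,1,1,-1)\diag(1,-1,1,-1)$. The character $\xi_\infty$ takes the value $(-1)^q$ on the first factor, and the second acts on $e_2$ by $(-1)^q$. So $B_{\Psi_{2,v}}(m(y))$ is even in $y\in\R^\times$. Since $\gamma_2(0)=(k+k'+1)!$, Lem.~\ref{fourier} gives the absolutely convergent expression
\begin{equation}\label{J}
J_\chi(v)=2\,(k+k'+1)!\;\pi^{k+k'+2}\int_{\A_f^\times}\beta(m(x)v)\,d^\times x .
\end{equation}

\subsection{The finite places}

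The form $\beta$ transforms under $DU(\A_f)$ by the $\Qb$-valued character $\delta u(C)\mapsto\xi(\delta)\psi(C_{12})$. At each prime, the corresponding space of coinvariants of $\pi'_\ell$ has dimension at most one (\cite[Thm.~6.3.2]{RS}), and its formation commutes with extension of scalars from $\Qb$ to $\C$. Factor the space of arithmetic vectors as a restricted tensor product over $\Qb$. If $\beta\neq0$, it follows that
$$
\beta=a\cdot\textstyle\bigotimes_\ell\beta_\ell,\qquad a\in\C^\times,
$$
where the $\beta_\ell$ are non-zero, defined over $\Qb$, and equal to $1$ on the spherical vector $v_\ell^0$ for almost all $\ell$.

\begin{defn}[after \cite{Ha}]\label{occult}
The occult period $a(\pi,\nu_1,\nu_2)$ is this number $a$, taken modulo $\Qb^\times$. If $\beta=0$, it is zero.
\end{defn}

\begin{rem}
The occult period depends on a normalization of the archimedean Bessel function. Ours is the one chosen in the proof of \cite[Thm.~7.1]{Le2}. Indeed, by the duplication formula, $\pi^{k+k'+2}\gamma_2(s)$ is an algebraic multiple of the Mellin transform of the function
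$$
2\pi^{(3(p+q)+6)/2}\,y^{(p+q)/2}\,G^{4,0}_{2,4}\bigl((\pi y)^2\bigr)
$$
used there, where the upper parameters of the Meijer function should read $k+1-\frac{p+q}4$ and $1-\frac{p+q}4$. As in that proof, $a$ is the factor by which the Bessel coefficients fail to be algebraic; \cite[Prop.~6.4]{Le2} prints its inverse.
\end{rem}

\begin{lem}\label{unram}
If $\pi'$ and $\chi$ are unramified at $\ell$, then, as power series in $\ell^{-s}$,
$$
\int_{\Q_\ell^\times}\beta_\ell(m(x)v_\ell^0)|x|^s\,d^\times x=\frac{L(s+3/2,\pi'_\ell)}{L(s+p+2,\chi_{1,\ell})\,L(s+q+2,\chi_{2,\ell})}\;\beta_\ell(v_\ell^0).
$$
\end{lem}

\begin{proof}
Put $t=\ell^{-s-3}$ and $z_n=\ell\,\xi_{n,\ell}(\ell)\,t$ for $n=1,2$. Let $T(\ell^n)$ be the sum of the cosets $gG(\Z_\ell)$ with $g$ integral of multiplier $\ell^n$. Shimura's formula for the Hecke series \cite{Sh1} reads
\begin{equation}\label{hecke}
\sum_{n\geq0}t^n\,T(\ell^n)v_\ell^0=(1-z_1z_2)\,L(s+3/2,\pi'_\ell)\,v_\ell^0 .
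\end{equation}
The cosets are represented by the matrices $u(C)\diag(A,\ell^n\,{}^t\!A^{-1})$, where
$$
A=h\,\diag(\ell^{a+b},\ell^a),\qquad h\in\GL_2(\Z_\ell),\qquad a+b+c=n,\qquad a,b,c\geq0 .
$$
Here $h$ matters only through the class of its second column $x={}^t(x_1,x_2)$ in $\mathbb P^1(\Z/\ell^b)$. The matrix $C$ runs over the lattice $\ell^{-c}\Sym_2(\Z_\ell)+\ell^{-b-c}\Z_\ell\,x\,{}^tx$ modulo the sublattice $\ell^{-n}A\,\Sym_2(\Z_\ell)\,{}^t\!A$, of index $\ell^{3a+b}$.

Apply $\beta_\ell$ to \eqref{hecke}. The sum over $C$ vanishes unless $\psi(C_{12})$ is trivial on the lattice, which means that $c=0$ and $x_1x_2\equiv0\pmod{\ell^b}$. For $b>0$, this leaves the two matrices $m(\ell^a)\diag(\ell^b,1,1,\ell^b)$ and $m(\ell^a)\diag(1,\ell^b,\ell^b,1)$. The left side of \eqref{hecke} becomes
$$
\Bigl(1+\sum_{b\geq1}(z_1^b+z_2^b)\Bigr)\sum_{a\geq0}\beta_\ell(m(\ell^a)v_\ell^0)\,\ell^{-as}.
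$$
The first factor is $(1-z_1z_2)/((1-z_1)(1-z_2))$. The second is our integral, since invariance under $U(\Z_\ell)$ kills the terms with $a<0$.
\end{proof}

\begin{pro}\label{value}
The value $L_V(3/2,\pi')$ is non-zero, and modulo $\Qb^\times$ it is unchanged when $V$ is enlarged. The $J_\chi(v)$, for $v$ arithmetic, span $\Qb\,a(\pi,\nu_1,\nu_2)L_V(3/2,\pi')$.
\end{pro}

\begin{proof}
The Satake parameters of $\pi'$ are algebraic. Those of its unitary twist are bounded by $\ell^{3/2}$, by unitarity, and the point corresponding to $3/2$ is $(k+k'+1)/2\geq3$. So the Euler product converges absolutely, and its factors lie in $\Qb^\times$. This proves the first assertion.

We may assume that $\beta\neq0$ and $v=\bigotimes v_\ell$. Enlarge $V$ so that $v_\ell=v^0_\ell$ and $\beta_\ell(v_\ell^0)=1$ outside $V$. Because of the signs of $\chi_1$ and $\chi_2$, the classical formula for Dirichlet $L$-values gives
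$$
L_V(p+2,\chi_1)L_V(q+2,\chi_2)\sim\pi^{p+q+4}=\pi^{k+k'+2}.
$$
If one of the functions $\beta_\ell(m(x)v_\ell)$ is identically zero, then $J_\chi(v)=0$. Otherwise all the local factors of \eqref{J} converge absolutely, and Lem.~\ref{unram} gives
$$
J_\chi(v)\sim a(\pi,\nu_1,\nu_2)\,L_V(3/2,\pi')\prod_{\ell\in V}\int_{\Q_\ell^\times}\beta_\ell(m(x)v_\ell)\,d^\times x .
$$

Each remaining integral is algebraic. After averaging $v_\ell$ over $m(\Z_\ell^\times)$, it is the sum of the algebraic numbers $c_n=\beta_\ell(m(\ell^n)v_\ell)$, which vanish for $n\ll0$. Let $K'$ be a principal congruence subgroup fixing $v_\ell$, and let $\mathcal U$ be the operator $m(\ell)$ followed by averaging over $K'$. On $K'$-fixed vectors it suffices to average over $K'\cap U$, by the Iwahori factorization. Hence $c_n=\beta_\ell(\mathcal U^nv_\ell)$ for $n\geq0$. As $\mathcal U$ acts on a finite dimensional $\Qb$-space, the series $\sum c_nt^n$ belongs to $\Qb(t)$. It converges at $t=1$, so its sum is algebraic.

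Each remaining integral can be made non-zero. Choose $w$ defined over $\Qb$ with $\beta_\ell(w)\neq0$, and let $v_\ell$ be the average of $\psi(-c)u(cC_0)w$ over $c\in\ell^{-n}\Z_\ell$. For large $n$, the function $\beta_\ell(m(x)v_\ell)$ is $\beta_\ell(w)$ times the indicator function of $1+\ell^n\Z_\ell$.
\end{proof}

\section{Periods}\label{s-periods}

\begin{lem}\label{deligne}
We have $\Qb\,b_2=c^+(M)\,\mathcal D(\pi_f,W)$, and $c^+(M)\sim\pi^{-2}c^-(M(1))$.
\end{lem}

\begin{proof}
Deligne's structure is $\det(M_{dR}/F^0)\otimes\det(M_B^+)^{-1}$, through the exact sequence
$$
0\longrightarrow M^+_{B,\C}\longrightarrow M_\C/F^0\longrightarrow\mathcal E\longrightarrow0 .
$$
This agrees with \cite[Def.~4.13]{Le2}, because $\det M_B^+\otimes\det M_B^-=\delta\det M_{dR}$, where $\delta$ is the determinant of the comparison isomorphism. By the definition of $c^+$, a basis $m_1,m_2$ of $M_B^+$ satisfies $m_1\wedge m_2\wedge b_2\sim c^+(M)\,b_2\wedge b_3\wedge b_4$ in $\det(M_\C/F^0)$. This is the first assertion. The second holds because $M(1)_B^-=2\pi i\,M_B^+$ has rank two.
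\end{proof}

It remains to compare the occult periods of different pairs. Let $\Pi=\pi'|\nu|^{-(p+q)/2}$, which is unitary. For $\Psi\in\Pi$ and a finite order character $\mu$, Novodvorsky's integral is the entire function
$$
Z(s,\Psi,\mu)=\int_{\Q^\times\backslash\A^\times}F_\Psi(\diag(y,1,1,y))\,\mu(y)|y|^{s-1/2}\,d^\times y .
$$
Let $L(s,\Pi\otimes\mu)$ be the Euler product over all primes, and put $s_0=(k-k'+1)/2\geq1$. We quote the following results.
\begin{itemize}
\item[(a)] (\cite{No}, \cite{TB}, \cite{Mo1}; see also \cite[Prop.~4.3]{Lo}.) If $\Pi$ is not globally generic, then $Z=0$. If $\Psi$ has Whittaker function $\prod_{\ell\le\infty}\mathsf W_\ell$, then for $\re s\gg0$ the integral $Z$ is the product of the
$$
Z_\ell(s,\mathsf W_\ell,\mu_\ell)=\int_{\Q_\ell^\times}\int_{\Q_\ell}\mathsf W_\ell(m(y)\bar n(x)s_2)\,\mu_\ell(y)|y|^{s-3/2}\,dx\,d^\times y .
$$
Here $s_2$ is the reflection in the long simple root, and $\bar n$ parametrizes the opposite root group. For $\ell<\infty$, the integrand has compact support in $x$. The $Z_\ell$ span $L(s,\Pi_\ell\otimes\mu_\ell)\,\C[\ell^{\pm s}]$, and normalized unramified data give the $L$-factor. The $Z_\infty$ are meromorphic and have no common zero.
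\item[(b)] (\cite{AS}, \cite{JS}.) If $\Pi$ is globally generic, it transfers to a unitary cuspidal representation of $\GL_4$, or to the isobaric sum of two such representations of $\GL_2$. In particular $L(s_0,\Pi\otimes\mu)$ is finite and non-zero.
\item[(c)] (\cite{GR} in the first case of (b), \cite{Sh2} in the second; see also \cite[\S10]{LPSZ}.) Modulo $\Qb^\times$, the critical value $L(s_0,\Pi\otimes\mu)$ depends only on $\Pi$ and the sign of $\mu$.
\end{itemize}

\begin{pro}\label{indep}
Modulo $\Qb^\times$, the period $a(\pi,\nu_1,\nu_2)$ is the same for all admissible pairs. It is non-zero if and only if $\pi_f$ is generic.
\end{pro}

\begin{proof}
By definition, $B_\Psi(1)\sim Z(s_0,\Psi|\nu|^{-(p+q)/2},\chi_2^{-1})$ for $\Psi\in\pi'$. By (a) and (b), this functional is non-zero exactly when $\pi_f$ is generic. Together with Prop.~\ref{arch}, this proves the second assertion.

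Assume that $\pi_f$ is generic. By Prop.~\ref{arch}, $B_{\Psi_{2,v}}(m(y))=b(y)\beta(v)$, for a function $b$ on $\R_{>0}$ depending only on $k$ and $k'$. Fix $y$ with $b(y)\neq0$. By uniqueness of Whittaker models, for arithmetic $v=\bigotimes v_\ell$ the Whittaker function of $(m(y)\Psi_{2,v})|\nu|^{-(p+q)/2}$ can be written $\mathsf W_\infty\prod_\ell\mathsf W_{v_\ell}$. Here the $\mathsf W_{v_\ell}$ are $\Qb$-valued, and $\mathsf W_\infty$ is independent of $v$ and of $\chi$.

The corresponding $Z_\ell$ are Laurent series with algebraic coefficients. So the fractional ideal in (a) is defined over $\Qb$, and the values at $s_0$ of the quotients $Z_\ell/L(s,\Pi_\ell\otimes\chi_{2,\ell}^{-1})$ span $\Qb$. Letting $v$ vary, we find
$$
b(y)\,a(\pi,\nu_1,\nu_2)\sim Z_\infty(s_0,\mathsf W_\infty,\mathrm{sgn}^q)\,L(s_0,\Pi\otimes\chi_2^{-1}).
$$
By (c), the right side does not depend on $\chi$ modulo $\Qb^\times$.
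\end{proof}

\section{The main result}\label{s-main}

\begin{proof}[Proof of Thm.~\ref{main}]
By Prop.~\ref{torus} and Prop.~\ref{value}, the space $\mathcal R$ is the sum over all admissible pairs of the spaces $\Qb\,a(\pi,\nu_1,\nu_2)L_V(3/2,\pi')$. By Prop.~\ref{indep}, these spaces coincide. Lem.~\ref{dual} and Lem.~\ref{deligne} now give
$$
\mathcal K(\pi_f,W)=\mathcal R\,b_2=\pi^{-2}\,a(\pi,\nu_1,\nu_2)\,c^-(M(1))\,L_V(3/2,\pi')\,\mathcal D(\pi_f,W),
$$
and $L_V(3/2,\pi')=L_V(k+k'-1/2,\widetilde\pi)$. The non-vanishing statements are contained in Prop.~\ref{value} and Prop.~\ref{indep}.
\end{proof}

\begin{rem}\label{sign}
Let $\pi_f$ be generic. If the formula also held with $c^-(M)$ in place of $c^-(M(1))$, we would have $c^-(M)\sim\pi^2c^+(M)$. Twisting $\pi$ by an odd quadratic character preserves the hypotheses and exchanges $c^+$ and $c^-$ modulo $\Qb^\times$. So that version cannot hold for both $\pi$ and its twist, since the number $\pi^4$ is transcendental. The discrepancy arises in the proof of \cite[Prop.~6.2]{Le2}, where $2\pi i\,M_B^-(-1)$ is identified with $M_B^+$ rather than $M_B^-$, and the factors $2\pi i$ are then dropped.
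\end{rem}

\begin{thebibliography}{BCLR}

\bibitem[An]{An} A. N. Andrianov, \emph{Euler products corresponding to Siegel modular forms of genus 2}, Russian Math. Surveys 29 (1974).

\bibitem[AS]{AS} M. Asgari and F. Shahidi, \emph{Generic transfer from $\GSp(4)$ to $\GL(4)$}, Compos. Math. 142 (2006).

\bibitem[Be1]{Be1} A. Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. 30 (1985).

\bibitem[Be2]{Be2} A. Beilinson, \emph{Higher regulators of modular curves}, Contemp. Math. 55 (1986).

\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[BFF]{BFF} D. Bump, S. Friedberg and M. Furusawa, \emph{Explicit formulas for the Waldspurger and Bessel models}, Israel J. Math. 102 (1997).

\bibitem[BCLR]{BCLR} J. I. Burgos Gil, A. Cauchi, F. Lemma and J. Rodrigues Jacinto, \emph{Tempered currents and Deligne cohomology of Shimura varieties, with an application to $\GSp_6$}, arXiv:2204.05163.

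\bibitem[De]{De} P. Deligne, \emph{Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales}, Proc. Sympos. Pure Math. 33, Part 2 (1979).

\bibitem[GR]{GR} H. Grobner and A. Raghuram, \emph{On the arithmetic of Shalika models and the critical values of $L$-functions for $\GL_{2n}$}, Amer. J. Math. 136 (2014); arXiv:1106.4249.

\bibitem[Ha]{Ha} M. Harris, \emph{Occult period invariants and critical values of the degree four $L$-function of $\GSp(4)$}, in Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.

\bibitem[HZ]{HZ} M. Harris and S. Zucker, \emph{Boundary cohomology of Shimura varieties III}, M\'em. Soc. Math. Fr. 85 (2001).

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. 38 (1976); \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981).

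\bibitem[Ki]{Ki} G. Kings, \emph{Higher regulators, Hilbert modular surfaces, and special values of $L$-functions}, Duke Math. J. 92 (1998).

\bibitem[Kn]{Kn} A. Knapp, \emph{Representation theory of semisimple groups}, Princeton Univ. Press, 1986.

\bibitem[Le1]{Le1} F. Lemma, \emph{On higher regulators of Siegel threefolds I: the vanishing on the boundary}, Asian J. Math. 19 (2015).

\bibitem[Le2]{Le2} F. Lemma, \emph{On higher regulators of Siegel threefolds II: the connection to the special value}, Compos. Math. 153 (2017). We refer to the version arXiv:1409.8391.

\bibitem[Lo]{Lo} D. Loeffler, \emph{On local zeta-integrals for $\GSp(4)$ and $\GSp(4)\times\GL(2)$}, arXiv:2011.15106.

\bibitem[LPSZ]{LPSZ} D. Loeffler, V. Pilloni, C. Skinner and S. L. Zerbes, \emph{Higher Hida theory and $p$-adic $L$-functions for $\GSp_4$}, Duke Math. J. 170 (2021); arXiv:1905.08779.

\bibitem[LSZ]{LSZ} D. Loeffler, C. Skinner and S. L. Zerbes, \emph{Euler systems for $\GSp(4)$}, J. Eur. Math. Soc. 24 (2022).

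\bibitem[MT]{MT} A. Mokrane and J. Tilouine, \emph{Cohomology of Siegel varieties with $p$-adic integral coefficients and applications}, Ast\'erisque 280 (2002).

\bibitem[Mo1]{Mo1} T. Moriyama, \emph{Entireness of the spinor $L$-functions for certain generic cusp forms on $\GSp(2)$}, Amer. J. Math. 126 (2004).

\bibitem[Mo2]{Mo2} T. Moriyama, \emph{Generalized Whittaker functions on $\GSp(2,\R)$ associated with indefinite quadratic forms}, J. Math. Soc. Japan 63 (2011).

\bibitem[Ne]{Ne} J. Nekov\'a\v r, \emph{Beilinson's conjectures}, Proc. Sympos. Pure Math. 55, Part 1 (1994).

\bibitem[No]{No} M. Novodvorsky, \emph{Automorphic $L$-functions for the symplectic group $\GSp_4$}, Proc. Sympos. Pure Math. 33, Part 2 (1979).

\bibitem[PS]{PS} I. Piatetski-Shapiro, \emph{$L$-functions for $\GSp_4$}, Pacific J. Math. 181 (1997).

\bibitem[RS]{RS} B. Roberts and R. Schmidt, \emph{Some results on Bessel functionals for $\GSp(4)$}, Doc. Math. 21 (2016); arXiv:1501.00221.

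\bibitem[Shi]{Shi} L. Shi, \emph{On higher regulators of Picard modular surfaces}, arXiv:2510.08708.

\bibitem[Sh1]{Sh1} G. Shimura, \emph{On modular correspondences for $\mathrm{Sp}(n,\Z)$ and their congruence relations}, Proc. Nat. Acad. Sci. USA 49 (1963).

\bibitem[Sh2]{Sh2} G. Shimura, \emph{On the periods of modular forms}, Math. Ann. 229 (1977).

\bibitem[TB]{TB} R. Takloo-Bighash, \emph{$L$-functions for the $p$-adic group $\GSp(4)$}, Amer. J. Math. 122 (2000).

\end{thebibliography}

\end{document}
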